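\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\rr{\mathbf{r}}
\def\x{\mathbf{x}}
\def\PP{\mathbf{P}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\cp{\chi_{\mathrm{proj}}}
\def\cw{\chi^\omega_{\mathrm{proj}}}
\def\co{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Additivity of free entropy over a subalgebra]
{Additivity of microstate free entropy of projections over a subalgebra}
\author{Claude}
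\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai and Ueda proved that the free entropy of projections is additive on blocks of size
at most two exactly when the blocks are free. We characterize additivity, along an
ultrafilter, for blocks of any size and relative to any separable subalgebra $B$ of a
matrix ultraproduct (Theorem \ref{T-4.1}). The additive joint laws are the amalgamated
free products of pure phases, and additivity is equivalent to freeness over $B$ itself
if and only if $B$ is atomic. The main tool is an asymptotic freeness theorem which
assumes no unitary invariance. We also show that free entropy is not strongly
subadditive, and answer a question of Ueda on orbital free entropy.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's microstate free entropy $\chi$ \cite{V2} is subadditive, and for single
self-adjoint variables of finite entropy equality characterizes freeness \cite{V4}.
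Hiai and Ueda \cite{HU} developed a version $\cp$ for projections, in which Grassmannians
replace the spaces of self-adjoint matrices. Their main result \cite[Theorem 4.1]{HU}
says that blocks of one or two projections, each of finite entropy, are free if and only
if $\cp$ is additive on them. Its transportation argument led to the orbital free entropy
$\co$ of Hiai, Miyamoto and Ueda \cite{HMU}, which covers hyperfinite blocks. Biane and
Dabrowski \cite{BD} and Ueda \cite{U1} removed hyperfiniteness, so that additivity of
$\chi$ is known to imply freeness for arbitrary blocks of finite entropy. The converse
holds when the limit over the matrix size is taken along an ultrafilter \cite{V-IMRN}.

Less is known when blocks overlap or, more generally, when one conditions on a subalgebra
$B$. Shlyakhtenko \cite{Sh1} introduced a relative entropy and asked whether it is
additive under freeness with amalgamation. We use the variant of Jekel and Pi \cite{JP},
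in which the microstates of $B$ are fixed. Amalgamated free products over
finite-dimensional, abelian and hyperfinite algebras have been studied by microstates in
\cite{BG,Sh2,BDJ}. All these arguments, like the scalar ones, rotate the blocks by
unitaries which almost commute with $B$. This source of randomness degenerates on the
scale $N^2$ when $B$ is diffuse, and it may be absent when $B$ is not amenable.

We determine the case of equality for every $B$. The microstates of a block may correlate
with constant matrices outside $B$ at no cost in entropy. Fixing all such correlations
gives what we call a pure phase, over a larger algebra $D$. Blocks are additive over $B$
exactly when their joint law comes from pure phases which are free over $D$. The
enlargement is never needed if $B$ is atomic, and it is needed for every other $B$. For
$\cp$ itself, the Hiai--Ueda theorem then extends to blocks glued along single
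projections, for instance from the edges of a matching to those of a forest. This range
is sharp. With two shared projections strong subadditivity holds but equality does not
imply freeness, and with three the inequality fails. Finally, Ueda \cite[\S4.1]{U2}
showed that the formula of \cite{HMU} relating $\co$ to $\chi$ can fail when the joint
entropy is $-\infty$, and asked whether it holds when that entropy is finite. We show
that it does not.

In place of rotations we use the following fact. If independent random matrices are
almost orthogonal to each constant matrix, with failure probability $e^{-cN^2}$, then so
are their alternating products. The closest results we know are the intrinsic freeness
of Gaussian matrices \cite{BBvH} and the upgraded freeness of Haar unitaries \cite{JKE}.
The proof borrows two familiar ideas. One is to decompose a measure into exponential
tilts at small entropy cost (compare \cite{El}). The other, from communication
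complexity, is that independent parties remain independent given the messages they have
exchanged.

One limitation should be stated. We do not decide whether free entropy depends on the
ultrafilter, a long-standing problem (see \cite{J1,J2}). For the original $\limsup$
definition, additivity implies freeness for blocks of any size, but we obtain the
converse only when all blocks except possibly one are regular, as pairs are.

Definitions are collected in \S1, and the random matrix theorem is proved in \S2. Pure
phases are constructed in \S3 and used in \S4 for the main theorem. In \S5 we apply it to
overlapping blocks, and \S6 deals with self-adjoint variables.

\section{Definition}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The phrase ``almost all $N$'', limits in
$N$ and the symbol $o(\cdot)$ refer to $\omega$. On $M_N=M_N(\bC)$ we write
$\tr=N^{-1}\Tr$, $\|A\|_2^2=\tr(A^*A)$ and $\|A\|_{HS}^2=\Tr(A^*A)$, while $\|A\|$ is
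the operator norm. Let $\cQ=\prod_\omega(M_N,\tr)$ be the tracial ultraproduct. A
{\it base} is a unital von Neumann subalgebra $B\subset\cQ$ with separable predual. It
is {\it atomic} if it is a finite or countable direct sum of matrix algebras. We use the
standard fact that trace-preserving embeddings of a separable hyperfinite algebra into
$\cQ$ exist and are all unitarily conjugate.

A {\it block over $B$} is a finite tuple $\p=(p_1,\dots,p_d)$ of projections in a tracial
$W^*$-probability space $(\cM,\tau)$ containing $B$ with its trace. We write $E_B$ for
the trace-preserving conditional expectation. Let $B\<\x\>$ be the $*$-algebra of
polynomials in $d$ formal projections with coefficients in $B$. The {\it law} of $\p$
over $B$ is the functional $f\mapsto\tau(f(\p))$. Blocks $\p_i$ are {\it free over $B$}
if the algebras $W^*(\p_i,B)$ are free with amalgamation over $B$.

Let $G_N$ be the product, over $1\le j\le d$, of the Grassmannians of projections in
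$M_N$ of rank $\lfloor N\tau(p_j)\rfloor$, and $\gamma_N$ the product of their invariant
probability measures. A {\it family} is a sequence $S=(S_N)$ of Borel sets
$S_N\subset G_N$. Its {\it volume} is
$$
v(S):=\lim_{N\to\omega}\frac1{N^2}\log\gamma_N(S_N).
$$
Inclusions of families are meant for almost all $N$. Note that
$v(S\cup S')=\max\{v(S),v(S')\}$. If $v(S)>-\infty$, then $\gamma_S$ denotes the
sequence of normalized restrictions of $\gamma_N$ to $S_N$.

For $f\in B\<\x\>$, choosing bounded lifts of the coefficients gives uniformly bounded
functions $f_N:G_N\to M_N$. Another choice changes $f_N$ by $o(1)$ in $\|\cdot\|_2$,
uniformly on $G_N$. For a finite set $F\subset B\<\x\>$ and $\eps>0$ put
\begin{gather*}
\Gamma_N(\p;F,\eps):=\{\PP\in G_N:|\tr f_N(\PP)-\tau(f(\p))|<\eps\text{ for all }f\in F\},\\
\cw(\p\,|\,B):=\inf_{F,\eps}v(\Gamma(\p;F,\eps)).
\end{gather*}
We omit $B$ when $B=\bC$. In that case, replacing $\lim_{N\to\omega}$ by
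$\limsup_{N\to\infty}$ gives the entropy $\cp(\p)$ of \cite{HU}. A block is
{\it regular} if $\cw(\p)$ does not depend on $\omega$. A single projection has entropy
$0$, and every pair is regular (\cite{HP}, see \cite[\S2]{HU}).

A {\it model} of $\p$ over $B$ is a family $S$ with $v(S)>-\infty$ which is contained in
every $\Gamma(\p;F,\eps)$. It is {\it full} if $v(S)=\cw(\p\,|\,B)$. The closure of a
model is a model. Any choice of points $\PP_N\in S_N$ defines a block $\p_S$ in $\cQ$
with the same law over $B$ as $\p$.

A monomial with coefficients in the unit ball is $\|\cdot\|_2$-Lipschitz in them. By
Kaplansky's theorem, in these definitions it therefore suffices to take coefficients in
a weakly dense $*$-subalgebra. It also suffices to use the countable set of {\it test
monomials}, whose coefficients lie in a fixed countable $\|\cdot\|_2$-dense subset of
the unit ball of $B$.

\begin{lemma}\label{L-1.1}\
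\begin{itemize}
\item[(i)] Given families $S^1\supset S^2\supset\cdots$, there is a family contained in
all of them with volume $\inf_jv(S^j)$.
\item[(ii)] Every block of finite entropy has a full model.
\item[(iii)] If $v(S)>-\infty$ and $B$ is any base, then $S$ contains a model over $B$,
of some block, with volume $v(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that the infimum $a$ is finite and that the sets decrease for every
$N$. Let $j(N)$ be the largest $j\le N$ with $N^{-2}\log\gamma_N(S^j_N)\ge a-1/j$. Then
$j(N)\to\infty$, and $S_N=S_N^{j(N)}$ works.

(ii) Apply (i) to $\Gamma(\p;F_j,1/j)$, where $F_j$ consists of the first $j$ test
monomials.

(iii) Put $S^0=S$. Using a grid independent of $N$, split $S^{j-1}$ into finitely many
families on which each $\tr f_N$, $f\in F_j$, lies in a square of side $1/j$. One of
them, $S^j$, has volume $v(S)$. Now apply (i).
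\end{proof}

\begin{prop}\label{P-1.2}\
\begin{itemize}
\item[(i)] $\cw(\p\,|\,B)\le0$ and $\cw(\p,\q\,|\,B)\le\cw(\p\,|\,B)+\cw(\q\,|\,B)$.
\item[(ii)] $\cw(\p\,|\,B)$ decreases as $B$ increases. It equals
$\inf_j\cw(\p\,|\,B_j)$ if $B_1\subset B_2\subset\cdots$ generate $B$.
\item[(iii)] With the traces $\tau(p_j)$ fixed, $\cw(\p\,|\,B)$ is upper semi-continuous
under pointwise convergence of laws over $B$.
\item[(iv)] $\cp(\p)=\max_\omega\cw(\p)$.
\item[(v)] If $B=W^*(\rr)$ is hyperfinite, for example if $\rr$ has at most two entries,
then for any embedding of $B$ into $\cQ$
$$
\cw(\p,\rr)=\cw(\rr)+\cw(\p\,|\,B).
$$
\end{itemize}
\end{prop}

\begin{proof}
(i)--(iii) are immediate from the definition. In (iv) the inequality $\ge$ is clear. For
the converse choose $N_1<N_2<\cdots$ with
$N_j^{-2}\log\gamma_{N_j}(\Gamma_{N_j}(\p;F_j,1/j))\ge\cp(\p)-1/j$, and let $\omega$
contain $\{N_j:j\ge1\}$.

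(v) Lift $\rr$ to tuples $\RR^0_N$ of projections. If $T$ is a model of $\rr$ over
$\bC$, conjugacy of embeddings gives
$$
\delta_N:=\sup_{\RR\in T_N}\min_{U\text{ unitary}}\|U\RR U^*-\RR_N^0\|_2\longrightarrow0.
$$
Let $S$ be a closed model of $\p$ over $B$. Consider the pairs $(\PP,\RR)$ for which some
unitary $U$ satisfies $\|U\RR U^*-\RR^0_N\|_2\le\delta_N$ and $U\PP U^*\in S_N$. They
form a model of $(\p,\rr)$, of volume at least $v(T)+v(S)$ by Fubini's theorem.
Conversely, let $W$ be a closed model of $(\p,\rr)$ and $T$ its projection to the second
coordinate. Choose $\RR_N\in T_N$ whose fiber has measure at least
$\gamma_N(W_N)/(2\gamma_N(T_N))$, and conjugate it to within $\delta_N$ of $\RR_N^0$. The
conjugated fibers form a model of $\p$ over $B$ of volume at least $v(W)-v(T)$.
\end{proof}

\section{Asymptotic freeness without unitary invariance}

A uniformly bounded sequence $X=(X_N)$ of random matrices $X_N\in M_N$ is called
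{\it null} if for every $\eps>0$ there is $c>0$ such that
$$
\sup_{\|A\|\le1}\bP\bigl(|\tr(AX_N)|>\eps\bigr)\le e^{-cN^2}\quad\text{for almost all }N.
$$
Here $A$ runs over constant matrices. This property persists if $\bP$ is replaced by a
probability measure bounded by $e^{o(N^2)}\bP$. Random matrices $X_1,\dots,X_k$ are
{\it alternating} if there are independent random elements $\zeta_1,\dots,\zeta_k$ such
that $X_j$ is a function of $\zeta_{i(j)}$, where $i(j)\ne i(j+1)$. Matrices with the
same index $i(j)$ may depend on each other in any way.

\begin{thm}\label{T-2.1}
If $X_1,\dots,X_k$ are null sequences which are alternating for each $N$, then
$X_k\cdots X_1$ is null.
\end{thm}

We first prove this under a stronger tail assumption. Call $X$ {\it $K$-subgaussian} if
$\bE\exp(\re\Tr(AX))\le\exp(K\|A\|_{HS}^2/N)$ for all $A\in M_N$. Markov's inequality then
gives, for $s>0$,
\begin{equation}\label{F-2.1}
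\bP\bigl(\re\Tr(AX)>s\bigr)\le\exp\biggl(-\frac{Ns^2}{4K\|A\|_{HS}^2}\biggr).
\end{equation}

\begin{lemma}\label{L-2.2}
Given $k$, $K$ and $\eps>0$, there are $c>0$ and $N_0$ such that
$$
\bP\bigl(|\tr(X_k\cdots X_1)|>\eps\bigr)\le e^{-cN^2}
$$
for all $N\ge N_0$ and all alternating $K$-subgaussian contractions
$X_1,\dots,X_k\in M_N$.
\end{lemma}

\begin{proof}
We apply the matrices in turn to a thin matrix, rounding at each step, and show that each
result is almost orthogonal to anything determined by the earlier ones.

Let $0<\delta<1$ and $1\le r\le N$. The operator norm unit ball $\cB$ of the complex
$N\times r$ matrices has a $\delta$-net with at most $(3/\delta)^{2Nr}$ points. Let
$V\mapsto[V]$ be a Borel map from $\cB$ to the net with $\|V-[V]\|\le\delta$. Fix an
isometry $V_0\in\cB$ and put
$$
V_j:=[X_jV_{j-1}],\qquad T_j:=(V_0,\dots,V_j).
$$
Then $T_j$ takes at most $e^{LNr}$ values, where $L:=2k\log(3/\delta)$. An event
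$\{T_j=t\}$ is an intersection of events each involving only one $\zeta_i$. Hence the
$\zeta_i$ are conditionally independent given $T_j$. Define
\begin{align*}
a_j(\eta)&:=\sup_W\bP\bigl(\re\Tr(W^*X_jV_{j-1})>\eta r\bigr),\\
b_j(\eta)&:=\sup_W\bP\bigl(\Tr|W^*V_j|>\eta r\bigr),
\end{align*}
where $W$ runs over the $\cB$-valued functions of $T_{j-1}$. We claim that for $\eta>0$
and every integer $m\ge1$,
\begin{align}
a_1(\eta)&\le\exp\bigl(-\eta^2Nr/(4K)\bigr),\label{F-2.2}\\
b_j(\eta+2\delta)&\le(3/\delta)^{2r^2}a_j(\eta),\label{F-2.3}\\
a_{j+1}(\eta)^m&\le m^2b_j(1/m)+\exp\bigl(\{L-m\eta^2/(8K)\}Nr\bigr).\label{F-2.4}
\end{align}

The first is \eqref{F-2.1} with $A=V_0W^*$. For the second, $\Tr|W^*V_j|$ is the maximum
of $\re\Tr((WC)^*V_j)$ over contractions $C\in M_r$. Replacing $C$ by a point of a
$\delta$-net, and $V_j$ by $X_jV_{j-1}$, changes this by at most $2\delta r$. A union
bound over the net gives \eqref{F-2.3}.

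For the third, fix a function $W=W(T_{j-1},V_j)$ and let $\pi$ be the probability that
$\re\Tr(W^*X_{j+1}V_j)>\eta r$. Given $T_{j-1}$, the matrices $V_j$ and $X_{j+1}$ are
independent, because $i(j)\ne i(j+1)$. Take copies $V^1,\dots,V^m$ of $V_j$ which, given
$T_{j-1}$, are independent of each other and of $X_{j+1}$. Put $W^l:=W(T_{j-1},V^l)$ and
$A:=\sum_lV^l(W^l)^*$. Conditioning on $(T_{j-1},X_{j+1})$ and using Jensen's inequality,
we see that all $m$ copies of our event occur with probability at least $\pi^m$. Thus
$$
\pi^m\le\bP\bigl(\re\Tr(AX_{j+1})>m\eta r\bigr).
$$
Outside an event of probability at most $m^2b_j(1/m)$, we have
$\Tr|(V^l)^*V^{l'}|\le r/m$ for all $l\ne l'$, and then
$$
\|A\|_{HS}^2\le mr+\sum_{l\ne l'}\Tr|(V^l)^*V^{l'}|\le2mr.
$$
Since $A$ and $X_{j+1}$ are independent given $T_{j-1}$, the remaining probability is at
most
$$
\sum_t\ \sup_{\|A_0\|_{HS}^2\le2mr}
\bP\bigl(T_{j-1}=t,\ \re\Tr(A_0X_{j+1})>m\eta r\bigr),
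$$
with $A_0$ constant. Drop the condition $T_{j-1}=t$ in each term and apply
\eqref{F-2.1}. This proves \eqref{F-2.4}.

Now set
$$
\eta_1:=\delta,\qquad m_j:=\lfloor(\eta_j+2\delta)^{-1}\rfloor,\qquad
\eta_{j+1}:=\sqrt{8K(L+1)/m_j}.
$$
As $L$ is logarithmic in $1/\delta$, induction shows that each $\eta_j$ is bounded by a
positive power of $\delta$ for small $\delta$. Fix $\delta$ so that all $m_j\ge1$ and
$\eta_k+k\delta<\eps/2$. By \eqref{F-2.3} and \eqref{F-2.4},
$$
a_{j+1}(\eta_{j+1})^{m_j}\le m_j^2(3/\delta)^{2r^2}a_j(\eta_j)+e^{-Nr}.
$$
Starting from \eqref{F-2.2}, we obtain successively constants $c_j>0$ such that
$a_j(\eta_j)\le e^{-c_jNr}$ whenever $r/N$ is small enough and $N$ is large enough. The
constants and thresholds depend only on $k,K,\eps$. Take $r=\lceil\theta N\rceil$ with a
sufficiently small constant $\theta>0$.

Put $Y=X_k\cdots X_1$. Since $\|YV_0-X_kV_{k-1}\|\le k\delta$, we have
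$$
\bP\bigl(\re\Tr(V_0^*YV_0)>\eps r/2\bigr)\le a_k(\eta_k)\le e^{-c_k\theta N^2}.
$$
Finally, $\tr Y$ is the average of $r^{-1}\Tr(V_0^*YV_0)$ over the $N$ isometries onto $r$
cyclically consecutive coordinates. Hence $\bP(\re\tr Y>\eps/2)\le Ne^{-c_k\theta N^2}$.
Multiplying $X_1$ by the powers of $\sqrt{-1}$ finishes the proof.
\end{proof}

\begin{lemma}\label{L-2.3}
Let $X_1,\dots,X_k\in M_N$ be random contractions on a probability space $(\Omega,\mu)$,
and let $\lambda>0$. Then $\mu=\rho+\sum_\alpha w_\alpha\nu_\alpha$, a finite sum with
$w_\alpha>0$, where $\rho\ge0$ has mass at most $e^{-\lambda N^2}$, each $\nu_\alpha$ is a
probability measure with $\nu_\alpha\le e^{2\lambda N^2}\mu$, and each
$X_j-\int X_j\,d\nu_\alpha$ is $(k/\lambda)$-subgaussian under $\nu_\alpha$.
\end{lemma}

\begin{proof}
Put $K=k/\lambda$. Regard $X=(X_j)$ as a vector in the real Hilbert space $M_N^k$ with
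the Hilbert--Schmidt norm $|\cdot|$, so that $|X|^2\le kN$. Given a probability measure
$\sigma$, put $\Lambda(a)=\log\int e^{\<a,X\>}d\sigma$. Choose $a$ maximizing
$\Lambda(a)-K|a|^2/N$, and let $\nu=e^{\<a,X\>-\Lambda(a)}\sigma$. The mean of $X$ under
$\nu$ is $M=\nabla\Lambda(a)=2Ka/N$. Hence $|\<a,X\>|\le\lambda N^2/2$ and
$\nu\le e^{\lambda N^2}\sigma$. By maximality,
$$
\log\int e^{\<b,X-M\>}d\nu=\Lambda(a+b)-\Lambda(a)-\<b,M\>\le K|b|^2/N.
$$
Now start with $\rho=\mu$. As long as $\rho(\Omega)>e^{-\lambda N^2}$, apply this
construction to $\sigma=\rho/\rho(\Omega)$. It gives $\nu\le e^{2\lambda N^2}\rho$, and we
replace $\rho$ by $\rho-e^{-2\lambda N^2}\nu$. The process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2.1}]
We may assume that the $X_j$ are contractions. Fix $\eps>0$. Choose $A_N$ attaining at
least half of the supremum to be estimated, and absorb it into $X_k$, which stays null.
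It remains to bound $\bP(|\tr(X_k\cdots X_1)|>\eps)$.

Put $\delta=2^{-k-2}\eps$. Choose $\lambda>0$ such that, for almost all $N$,
$\bP(|\tr(AX_j)|>\delta)\le e^{-3\lambda N^2}$ for all $j$ and all contractions $A$.
Apply Lemma \ref{L-2.3} to the distribution of each $\zeta_i$ and the matrices depending
on it. Up to a remainder of mass at most $ke^{-\lambda N^2}$, this writes $\bP$ as a
mixture of product measures $\nu$. For each of them,
$\nu(|\tr(AX_j)|>\delta)\le e^{-\lambda N^2}\le\delta$ for almost all $N$. The mean
$M_j=\int X_j\,d\nu$ therefore satisfies $\tr|M_j|\le2\delta$. Expanding the product,
$$
\bigl|\tr(X_k\cdots X_1)-\tr\bigl((X_k-M_k)\cdots(X_1-M_1)\bigr)\bigr|
\le2^{k+1}\delta=\eps/2.
$$
Under $\nu$ the matrices $(X_j-M_j)/2$ are alternating $(k/\lambda)$-subgaussian
contractions. By Lemma \ref{L-2.2} the probability in question is at most
$ke^{-\lambda N^2}+e^{-cN^2}$ for some $c>0$ and almost all $N$.
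\end{proof}

\section{Pure phases}

A model $S$ of $\p$ over $B$ is {\it pure} if $f_N(\PP)$ is null under $\gamma_S$ for every
$f\in B\<\x\>$ with $E_B(f(\p))=0$. Let $\p$ have finite entropy over $B$. We say that
$\p$ is {\it pure over $B$} if all its full models are pure. A {\it pure phase} of $\p$
is a block over a base $D\supset B$ which has the same law over $B$ as $\p$, and has a
pure model over $D$ of volume $\cw(\p\,|\,B)$. In particular, no entropy is lost in
passing from $B$ to $D$.

If $T$ is a model over $D$, a {\it refinement} of $(T,D)$ is a pair $(T',D')$ where
$D'\supset D$ is a base and $T'\subset T$ is a model over $D'$ with $v(T')=v(T)$. The
next lemma shows that pure phases exist.

\begin{lemma}\label{L-3.1}
Let $S$ be a model over $B$.
\begin{itemize}
\item[(i)] If $S$ is not pure, there are a refinement $(T,D)$ and $f\in B\<\x\>$ such that
$E_B(f(\p_T))=0$ and $E_D(f(\p_T))\ne0$.
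\item[(ii)] There is a refinement $(T,D)$ such that $T$ is pure over $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are $f$ with $E_B(f(\p_S))=0$, $\eps>0$ and contractions $A_N$ such that the
family $S\cap\{|\tr(A_Nf_N)|>\eps\}$ has volume $v(S)$. Let $a\in\cQ$ be the class of
$(A_N)$. By Lemma \ref{L-1.1}\,(iii) this family contains a model $T$ over $D=W^*(B,a)$
of the same volume. Then $|\tau(af(\p_T))|\ge\eps$.

(ii) For a pair $(T,D)$ and $f\in D\<\x\>$, put $\alpha_f(T,D)=\|E_D(f(\p_T))\|_2$. Under
refinement this number does not decrease, and it stays below $\|f(\p_T)\|_2$. Starting
from $(S,B)$, construct successive refinements $(T^j,D_j)$ as follows. At step $j$ take a
test monomial $f$ over some $D_i$ with $i\le j$. Choose $(T^{j+1},D_{j+1})$ so that
$\alpha_f$ is within $1/j$ of its supremum over the refinements of $(T^j,D_j)$. Arrange
that every test monomial over every $D_i$ is taken infinitely often.

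Let $D$ be generated by the $D_j$, and obtain $T$ from Lemma \ref{L-1.1}\,(i). Then
$(T,D)$ refines every $(T^j,D_j)$. Hence any refinement $(T',D')$ of $(T,D)$ satisfies
$\alpha_f(T',D')=\alpha_f(T,D)$ for all these monomials. By Pythagoras' theorem,
$E_{D'}(f(\p_{T'}))=E_D(f(\p_{T'}))$. This extends to all $f\in D\<\x\>$ by linearity and
approximation, so $T$ is pure by (i).
\end{proof}

\begin{prop}\label{P-3.2}
If $B$ is atomic, every block of finite entropy is pure over $B$. If $B$ is not atomic,
there is a single projection of finite entropy which has no pure model over $B$.
\end{prop}

\begin{proof}
Let $B=\bigoplus_{\alpha\ge1}M_{n_\alpha}$, with minimal projections of trace $t_\alpha$.
By conjugacy of embeddings we may use, in suitable bases, the lifts
$$
\pi_N(b)=\Bigl(\bigoplus_\alpha b_\alpha\otimes I_{\lfloor Nt_\alpha\rfloor}\Bigr)\oplus0.
$$
Let $S$ be a full model of $\p$, let $E_B(f(\p))=0$ with $\|f_N\|\le1$, and let $\eps>0$.
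Choose $m$ so that the unit $z$ of the first $m$ summands satisfies $\tau(1-z)<\eps/8$,
and put $Z=\pi_N(z)$. The group $H_N=\prod_{\alpha\le m}\mathrm U(\lfloor Nt_\alpha\rfloor)$
acts on the corresponding multiplicity spaces and commutes with $\pi_N(B)$. The union $T$
of the $H_N$-orbits of points of $\overline S$ is thus a model of $\p$. Since $S$ is
full, $\gamma_S\le e^{o(N^2)}\gamma_T$. So it suffices to estimate the probability that
$|\tr(AUXU^*)|>\eps$ for Haar distributed $U\in H_N$, uniformly in $\|A\|\le1$ and
$X=f_N(\PP)$, $\PP\in T_N$.

Replacing $X$ by $ZXZ$ changes this trace by at most $\eps/4$. The mean of $UZXZU^*$ is
the orthogonal projection of $X$ onto $\pi_N(Bz)$. It tends to $0$ uniformly, because
$Bz$ is finite-dimensional and $E_B(f(\p))=0$. The function $U\mapsto\tr(AUZXZU^*)$ has
Lipschitz constant $O(N^{-1/2})$ for the Hilbert--Schmidt metric. On a product of unitary
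groups of sizes at least $l$, a real $L$-Lipschitz function exceeds its mean by $s$ with
probability at most $\exp(-\kappa ls^2/L^2)$, where $\kappa>0$ is absolute
\cite[Corollary 17]{MM}. This gives the required bound $e^{-cN^2}$.

Suppose now that $B$ is not atomic. There are a nonzero projection $e\in B$ and a
positive $h\in eBe$ whose distribution in $eBe$ is uniform on $[1,2]$. Lift $h$ to
matrices which are diagonal in suitable bases, and let $\mathcal A\subset\cQ$ be the
ultraproduct of the diagonal algebras. Since $\mathcal Ae$ is not separable, it contains
a projection $q\notin B$. Put $\beta=\|q-E_B(q)\|_2>0$ and $\eps=\beta/100$.

A Grassmannian in $M_N$ is covered by at most $(3/\eps)^{N^2}$ operator norm balls of
radius $\eps$ centered in it, all of equal measure. The balls around lifts of $q$ thus
form a family of finite volume. By Lemma \ref{L-1.1}\,(iii) there is a projection
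$p\in\cQ$ with $\|p-q\|\le\eps$ and $\cw(p\,|\,B)>-\infty$. For any $m$, split $e$ into
spectral projections $e_1,\dots,e_m$ of $h$ of equal trace. Since $q=\sum_ie_iqe_i$,
\begin{equation}\label{F-3.1}
\Bigl\|p-\sum_{i=1}^me_ipe_i\Bigr\|_2\le\eps,\qquad\|p-E_B(p)\|_2\ge\beta-\eps.
\end{equation}

The rest of the argument uses only \eqref{F-3.1}. Let $T$ be a model of $p$ over $B$. For
almost all $N$, the set $T_N$ lies within $\|\cdot\|_2$-distance $2\eps$ of a real subspace
of dimension at most $2N^2/m$. It is therefore covered by $(3/\eps)^{2N^2/m}$ balls of
radius $3\eps$, and some $P^0\in T_N$ satisfies
$$
\gamma_T\bigl(\|P-P^0\|_2\le6\eps\bigr)\ge(\eps/3)^{2N^2/m}.
$$
Let $f=x-E_B(p)$, with $E_B(p)$ lifted to positive contractions, and put $A=f_N(P^0)$.
Then $\|A\|\le1$, and on the above event
$$
\tr(Af_N(P))\ge\|A\|_2(\|A\|_2-6\eps)>\beta^2/2.
$$
As $m$ is arbitrary, $f_N(P)$ is not null.
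\end{proof}

\section{Additivity and freeness with amalgamation}

We can now describe all cases of equality in Proposition \ref{P-1.2}\,(i).

\begin{thm}\label{T-4.1}
Let $B$ be any base. Let $\p_1,\dots,\p_n$ be blocks of arbitrary sizes in
$(\cM,\tau)\supset B$ with $\cw(\p_i\,|\,B)>-\infty$, and consider the equality
\begin{equation}\label{F-4.1}
\cw(\p_1,\dots,\p_n\,|\,B)=\cw(\p_1\,|\,B)+\dots+\cw(\p_n\,|\,B).
\end{equation}
\begin{itemize}
\item[(1)] Equality \eqref{F-4.1} holds if and only if $(\p_1,\dots,\p_n)$ has the same
law over $B$ as some $(\p_1',\dots,\p_n')$, where the $\p_i'$ are pure phases of the
$\p_i$ over a common base $D\supset B$ and are free over $D$.
\item[(2)] If every $\p_i$ is pure over $B$, in particular if $B$ is atomic, then
\eqref{F-4.1} holds if and only if $\p_1,\dots,\p_n$ are free over $B$.
\item[(3)] If a block of finite entropy is not pure over $B$, then there are two blocks,
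each with its law, which satisfy \eqref{F-4.1} and are not free over $B$. Hence
\eqref{F-4.1} is equivalent to freeness over $B$ for all blocks of finite entropy if and
only if $B$ is atomic.
\item[(4)] If $B$ is hyperfinite, then freeness over $B$ implies \eqref{F-4.1}.
\end{itemize}
\end{thm}

Theorem \ref{T-2.1} enters through the following lemma.

\begin{lemma}\label{L-4.2}
Let $\p=(\p_1,\dots,\p_n)$, and let $S_i$ be a pure model of $\p_i$ over a base $D$. Then
$\p_1,\dots,\p_n$ are free over $D$ if and only if $\prod_iS_i$ contains a model of $\p$
over $D$ of volume $\sum_iv(S_i)$.
\end{lemma}

\begin{proof}
Let $S$ be such a model. Take polynomials $f_j$ with $E_D(f_j(\p_{i(j)}))=0$, where
$i(j)\ne i(j+1)$. Under $\bigotimes_i\gamma_{S_i}$ their lifts are null and alternating.
By Theorem \ref{T-2.1}, the normalized trace of their product exceeds a given $\eps>0$ in
modulus with probability at most $e^{-cN^2}$. But $S$ has probability $e^{-o(N^2)}$.
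Hence $y=f_k(\p_{i(k)})\cdots f_1(\p_{i(1)})$ has trace $0$. Replacing $f_k$ by $af_k$
with $a\in D$ gives $E_D(y)=0$, which is freeness.

Conversely, by Lemma \ref{L-1.1}\,(iii) the product contains a model of some $\p'$ of
volume $\sum_iv(S_i)$. The blocks $\p_i'$ have the laws of the $\p_i$, and we have just
seen that they are free over $D$. If the $\p_i$ are free over $D$ too, then $\p'$ and
$\p$ have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.1}]
Put $\p=(\p_1,\dots,\p_n)$. Suppose that \eqref{F-4.1} holds and that $T$ is a full model
of $\p$ over $B$. The closure $T_i$ of its $i$th coordinate projection is a model of
$\p_i$, and
\begin{equation}\label{F-4.2}
v(T)\le\sum_iv(T_i)\le\sum_i\cw(\p_i\,|\,B)=v(T).
\end{equation}
Thus every $T_i$ is full.

(1) Assume \eqref{F-4.1}. By Lemma \ref{L-3.1}\,(ii) we can choose $T$ as above so that it
is also a pure model over some $D\supset B$. Put $\p'=\p_T$. Then $T_i$ is a model of
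$\p_i'$ over $D$. Let $\mu_i$ be the $i$th marginal of $\gamma_T$, and let $S_i\subset T_i$
be the set where $d\mu_i/d\gamma_{T_i}\ge1/(2n)$. Its complement has $\mu_i$-measure at
most $1/(2n)$, so $\gamma_T(\prod_iS_i)\ge1/2$. It follows from \eqref{F-4.2} that
$v(S_i)=v(T_i)=\cw(\p_i\,|\,B)$. Consequently
$$
\gamma_{S_i}\le\frac{2n}{\gamma_{T_i}(S_i)}\,\mu_i=e^{o(N^2)}\mu_i,
$$
and $S_i$ inherits purity over $D$ from $T$. So $\p_i'$ is a pure phase of $\p_i$. Lemma
\ref{L-4.2}, applied to $T\cap\prod_iS_i$, shows that the $\p_i'$ are free over $D$.

Conversely, given such $\p_i'$, Lemma \ref{L-4.2} yields
$$
\cw(\p\,|\,B)\ge\cw(\p'\,|\,D)\ge\sum_i\cw(\p_i\,|\,B),
$$
and subadditivity gives \eqref{F-4.1}.

(2) If \eqref{F-4.1} holds, the full models $T_i$ in \eqref{F-4.2} are pure over $B$, and
Lemma \ref{L-4.2} gives freeness. The converse is (1) with $D=B$. Atomic bases are covered
by Proposition \ref{P-3.2}.

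(3) Apply both parts of Lemma \ref{L-3.1}, in order, to a full model which is not pure. We
get a pure phase $\q$ over some $D$, and $f\in B\<\x\>$ with $E_B(f(\q))=0$ and
$E_D(f(\q))\ne0$. Two copies $\q',\q''$ of $\q$ which are free over $D$ satisfy
\eqref{F-4.1} by (1). They are not free over $B$, since
$$
\tau\bigl(f(\q')^*f(\q'')\bigr)=\|E_D(f(\q))\|_2^2>0.
$$
The last assertion follows from (2) and Proposition \ref{P-3.2}.

(4) We approximate the amalgam, as in \cite{BDJ}. Let $B_1\subset B_2\subset\cdots$ be
finite-dimensional and generate $B$. Let $\p^{(j)}$ consist of the copies of the $\p_i$ in
the free product of the algebras $W^*(\p_i,B)$ amalgamated over $B_j$. Center the letters
of a word and induct on its length. This expresses its trace through products within the
factors and nested applications of $E_{B_j}$, by a finite formula independent of $j$.
Since $E_{B_j}\to E_B$ pointwise in $\|\cdot\|_2$, the law of $\p^{(j)}$ over a fixed
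$B_l$ converges to that of $\p$. By Proposition \ref{P-1.2} and (2),
$$
\cw(\p\,|\,B_l)\ge\limsup_{j\to\infty}\cw(\p^{(j)}\,|\,B_j)
=\limsup_{j\to\infty}\sum_i\cw(\p_i\,|\,B_j)=\sum_i\cw(\p_i\,|\,B).
$$
Now let $l\to\infty$.
\end{proof}

\begin{remark}\label{R-4.3}
Part (4) fails for general bases. Let $\omega$ contain the even integers. Quantum
expanders \cite{Ha} give a finitely generated $B_0\subset\prod_\omega M_{N/2}$ with trivial
relative commutant. Then $B=1\otimes B_0\subset M_2\otimes\prod_\omega M_{N/2}=\cQ$ is a
factor with $B'\cap\cQ=M_2\otimes1$. As in Proposition \ref{P-3.2}, choose a projection
$p$ of finite entropy within norm distance $1/10$ of $e_{11}\otimes1$. Averaging $p$ over
the unitaries of $B$ and subtracting its trace gives a nonzero self-adjoint
$z\in B'\cap W^*(p,B)$ with $E_B(z)=0$. For two copies of $p$ free over $B$, the
alternating words in the copies of $z$ are nonzero, mutually orthogonal and commute with
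$B$. This law cannot be realized in $\cQ$, so its entropy is $-\infty$. The example uses
a fixed embedding, and so does not settle the question of \cite{Sh1}, where a supremum
over microstates of $B$ is taken.
\end{remark}

\section{Overlapping blocks}

We return to $\cp$. Let $\p=(p_1,\dots,p_d)$ and write $\p_I=(p_i)_{i\in I}$. Let
$I_1,\dots,I_n$ cover $\{1,\dots,d\}$, put $J_j=I_1\cup\dots\cup I_j$, and assume that
$I_j\cap J_{j-1}$ has at most one element for each $j\ge2$. Call $\p$ {\it free along the
cover} if $\p_{J_{j-1}}$ and $\p_{I_j}$ are free over $W^*(\p_{I_j\cap J_{j-1}})$ for each
$j\ge2$. The suitably ordered edges and isolated vertices of a forest form such a cover.
For disjoint sets of size at most two, the next theorem is \cite[Theorem 4.1]{HU}.

\begin{thm}\label{T-5.1}
For such a cover,
\begin{equation}\label{F-5.1}
\cp(\p)\le\cp(\p_{I_1})+\dots+\cp(\p_{I_n}).
\end{equation}
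If both sides are finite and equal, then $\p$ is free along the cover. Conversely, if
$\p$ is free along the cover, then equality holds with $\cw$ in place of $\cp$ for every
$\omega$. It then holds for $\cp$ as well if all the $\p_{I_j}$ except possibly one are
regular, in particular if at most one $I_j$ has more than two elements.
\end{thm}

\begin{proof}
The algebra $W^*(\p_{I_j\cap J_{j-1}})$ has dimension at most two, and its generating
block has entropy $0$. Proposition \ref{P-1.2}\,(i) and (v) give
$$
\cw(\p_{J_j})\le\cw(\p_{J_{j-1}})+\cw(\p_{I_j}).
$$
When the right side is finite, Theorem \ref{T-4.1}\,(2) says that equality is equivalent
to freeness over that algebra. Summing over $j$ proves all assertions for $\cw$. An
$\omega$ maximizing $\cw(\p)$ now gives \eqref{F-5.1}, and shows that finite equality in
\eqref{F-5.1} forces equality along $\omega$. For the last assertion, choose $\omega$
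maximizing the entropy of the exceptional block.
\end{proof}

For larger overlaps the natural inequality is strong subadditivity,
\begin{equation}\label{F-5.2}
\cp(\p,\q,\rr)+\cp(\rr)\le\cp(\p,\rr)+\cp(\q,\rr).
\end{equation}

\begin{prop}\label{P-5.2}\
\begin{itemize}
\item[(1)] If $\rr$ has two entries, then \eqref{F-5.2} holds. Equality with finite terms
does not imply that $\p$ and $\q$ are free over $W^*(\rr)$.
\item[(2)] If $\rr$ has three entries, then \eqref{F-5.2} can fail with all terms finite.
\end{itemize}
In both counterexamples $\p$ and $\q$ are single projections.
\end{prop}

\begin{proof}
(1) The inequality holds along every $\omega$ by Proposition \ref{P-1.2}\,(i) and (v),
and it passes to $\cp$ because $\rr$ is regular. Now let $\rr$ be a free pair of
projections of trace $1/2$, so that $\cp(\rr)=0$ and $B=W^*(\rr)$ is diffuse. Take $p$
from Proposition \ref{P-3.2}, and then change $\omega$ so that $\cw(p,\rr)=\cp(p,\rr)$.
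Property \eqref{F-3.1} depends only on the law of $(p,\rr)$, so $p$ is still not pure.
Theorem \ref{T-4.1}\,(3) gives two copies $p',p''$, not free over $B$, with
$\cw(p',p'',\rr)=2\cp(p,\rr)$. They give equality in \eqref{F-5.2}.

(2) For projections $p,q$ of trace $1/2$, let $\nu=\nu_{p,q}$ be the distribution of $pqp$
in $(p\cM p,2\tau)$. Every probability measure on $[0,1]$ occurs. Put
$\Sigma(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y)$. The formula of Hiai and Petz (\cite{HP},
see \cite[Proposition 2.1]{HU}) reads
\begin{equation}\label{F-5.3}
\cp(p,q)=\tfrac14\Sigma(\nu)+\tfrac12\log2.
\end{equation}
Let $g(x)=x(1-x)$, so that $\|[p,q]\|_2^2=\int g\,d\nu$. Let $\bar\nu$ be the
symmetrization of $\nu$ under $x\mapsto1-x$. Concavity of $\Sigma$, the identity
$g(x)-g(y)=(x-y)(1-x-y)$ and Jensen's inequality give
$2\Sigma(\nu)\le2\Sigma(\bar\nu)=\Sigma(g_*\nu)\le\log(2\int g\,d\nu)$. Hence, with an
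absolute constant $C$,
\begin{equation}\label{F-5.4}
\cp(p,q)\le\tfrac14\log\|[p,q]\|_2+C.
\end{equation}

For small $\eps>0$ take projections $p,q,r_1,r_2,r_3$ of trace $1/2$ such that
$q,r_1,r_2,r_3$ are free over $W^*(p)$, $\nu_{p,q}$ is uniform on $[1-\eps^2,1]$, and each
$\nu_{p,r_i}$ is uniform on $[0,\eps^2]\cup[1-\eps^2,1]$. Since $\tau(pr_i)=1/4$, we have
$E_{W^*(p)}(r_i-1/2)=0$. So the $r_i$ are free over $\bC$, and $\cp(\rr)=0$. Theorem
\ref{T-5.1} for stars centered at $p$, together with \eqref{F-5.3}, gives
$$
\cp(p,q,\rr)=\tfrac54\log\eps+O(1),\qquad\cp(p,\rr)=\tfrac34\log\eps+O(1)
$$
as $\eps\to0$. Moreover $\|p-q\|_2\le\eps$ and $\|[p,r_i]\|_2\le\eps$, so that
$\|[q,r_i]\|_2\le3\eps$. By \eqref{F-5.1} for the star centered at $q$ and \eqref{F-5.4},
$$
-\infty<\cp(p,q,\rr)\le\cp(q,\rr)\le\tfrac34\log\eps+O(1).
$$
The left side of \eqref{F-5.2} thus exceeds the right side by at least
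$\frac14\log(1/\eps)-O(1)$.
\end{proof}

\section{Self-adjoint variables}

The proofs of Theorem \ref{T-4.1}\,(1), (2) and (4) use only that $G_N$ is a product of
compact, uniformly bounded, conjugation invariant sets with invariant probability
measures. We may take operator norm balls of self-adjoint matrices with normalized
Lebesgue measure. The same statements therefore hold for the relative version of
Voiculescu's $\chi^\omega$.

The mechanism of Proposition \ref{P-5.2}\,(2) also carries over: an almost commuting
variable forces the microstates of a free family to be atypical. Almost commuting tuples
of this kind were used for other purposes by Jekel and in the separation of $\chi$ from
$\chi^*$; see \cite{OA} and the account in \cite{J2}. The first inequality below answers
the question of \cite[\S4.1]{U2}. By contrast, Jekel's chronological entropy \cite{J1},
which records more than the law, satisfies a chain rule.

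\begin{prop}\label{P-6.1}
There are self-adjoint $Y,Y'$ and a semicircular system $\ZZ=(Z_1,\dots,Z_5)$ such that,
with all terms finite,
\begin{align*}
\chi(Y,\ZZ)&<\co(Y,\ZZ)+\chi(Y)+\chi(\ZZ),\\
\chi(Y,\ZZ)+\chi(Y',\ZZ)&<\chi(Y,Y',\ZZ)+\chi(\ZZ).
\end{align*}
Here $\co(Y,\ZZ)\le0$ is the orbital entropy {\rm\cite{U1}} of the two blocks $Y$ and $\ZZ$.
\end{prop}

\begin{proof}
Let $\mathbf X$ be a self-adjoint tuple with finite-dimensional approximants. We use three
known facts. If $\mathbf S$ is a semicircular system free from $\mathbf X$, then
$\chi(\mathbf X+\eps\mathbf S)\ge\chi(\eps\mathbf S)$. If $S'$ is a semicircular element
free from $\mathbf X$, then $\chi(\mathbf X,\eps S')=\chi(\mathbf X)+\chi(\eps S')$. Both
are in \cite[\S3]{V-IMRN}. Finally, if a unitary $u$ with distribution $\mu$ is free from
$\mathbf X=(\mathbf X_1,\mathbf X_2)$, then
$\co(u\mathbf X_1u^*,\mathbf X_2)\ge\Sigma(\mu)$ \cite[Theorem 3.1]{U2}.

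Let $\ZZ^0$ be a standard semicircular $5$-tuple and $e$ a projection of trace $1/2$
tensor independent of it. Adjoin freely standard semicircular elements $S_0,\dots,S_5,S'$
and a unitary $u$ distributed uniformly on the arc of length $\eps$ centered at $1$. All
these variables together have finite-dimensional approximants. Put
$$
Z_i=\sqrt{1-\eps^2}\,Z_i^0+\eps S_i,\qquad Y=u(e+\eps S_0)u^*,\qquad Y'=Y+\eps S'.
$$
Then $\ZZ$ is a standard semicircular system. The system $(uS_0u^*,S_1,\dots,S_5)$ is
semicircular and free from $(ueu^*,\ZZ^0)$, so $\chi(Y,\ZZ)>-\infty$. The three facts and
a linear change of variables give, as $\eps\to0$,
\begin{gather*}
\co(Y,\ZZ)+\chi(Y)+\chi(\ZZ)\ge2\log\eps-O(1),\\
\chi(Y,Y',\ZZ)+\chi(\ZZ)=\chi(Y,\ZZ)+\log\eps+O(1).
\end{gather*}
By subadditivity, $\chi(Y',\ZZ)$ is finite too. It remains to show that
$\chi(Y,\ZZ)$ and $\chi(Y',\ZZ)$ are at most $\frac52\log\eps+O(1)$.

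Both $Y$ and $Y'$ are within $O(\eps)$ of $e$ in norm, and we treat $Y$. Its spectrum has a
gap around $1/2$. The projection $E=\mathbf 1_{(1/2,\infty)}(Y)$ has trace $1/2$ and
satisfies $\|[E,Z_i]\|=O(\eps)$. Consider a sufficiently accurate bounded microstate of
$(Y,\ZZ)$. By polynomial approximation, the corresponding spectral projection of its first
matrix has normalized rank as close to $1/2$ as we wish. With respect to this projection,
each of the other five matrices has off-diagonal part of $\|\cdot\|_2$-norm $O(\eps)$ and
diagonal part of norm $O(1)$. Each part lies in a real space of dimension close to
$N^2/2$. Fubini's theorem and the formula for the volume of Euclidean balls give a
contribution of at most $\frac12\log\eps+O(1)$ from each of these matrices, and at most
$O(1)$ from the first.
\end{proof}

\end{document}
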